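\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\KL}[2]{D_{\rm KL}(#1\,\|\,#2)}
\newcommand{\TV}{d_{\rm TV}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf Entropy, Sampling and the Limits of Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of computing the max-entropy distribution with prescribed marginals over a set $\M\subseteq\{0,1\}^m$ that is accessed through an oracle. Singh and Vishnoi reduced this problem to counting when the marginals lie at distance $\eta$ from the boundary of the convex hull of $\M$, in time polynomial in $1/\eta$. We show that $\widetilde O(m/\eps)$ samples from product distributions over $\M$ suffice to reach Kullback--Leibler error $\eps\le 1/m$, for every $\M$ and all feasible marginals, and that $\Omega(m/\eps)$ samples are necessary. It follows that a counting oracle whose accuracy depends on neither $\eps$ nor $\eta$ is enough. We then show that the dependence on $\eta$ cannot be removed from the length of the queries. Even with an exact counting oracle, every algorithm must write $\Omega(1/\eta)$ query bits, which can be exponential in $m$. Thus there is no polynomial-time black-box reduction from entropy maximization to counting that works for all polytopes.
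\end{abstract}

\tableofcontents

\section{Introduction}
This paper is about the cost of computing max-entropy distributions. Let $\M\subseteq\{0,1\}^m$ be an implicitly described set, such as the perfect matchings of a graph, and let $\theta$ be a point of its convex hull $P(\M)$. Among the distributions on $\M$ with mean $\theta$, a unique one, $p^\star$, has the largest entropy. It is a limit of \emph{product distributions} $p^\lambda_x\propto e^{-\ip{\lambda}{x}}$. The computational task is to find an \emph{$\eps$-optimal} vector $\lambda\in\RR^m$, meaning one with $\KL{p^\star}{p^\lambda}\le\eps$. This task is a step in rounding algorithms for the traveling salesman problem \cite{AGMOS}, and it appears in recent work on contention resolution \cite{ANN}, independent sets \cite{ACCMS} and determinant maximization \cite{Det}.

Singh and Vishnoi \cite{SV14} proved that the task reduces to weighted counting over $\M$ if $\theta$ lies in the $\eta$-interior of $P(\M)$. With an exact counting oracle their running time is $\poly(m,1/\eta,\ln(1/\eps))$. With an approximate one it is $\poly(m,1/\eta,1/\eps)$, and the oracle is asked for relative accuracy of order $\eps\eta/m$. Straszak and Vishnoi \cite{SV19} showed that $1/\eta$ may be replaced by the unary facet complexity $\kappa$, the size of the integer coefficients needed to describe $P(\M)$. B\"urgisser, Li, Nieuwboer and Walter \cite{BLNW} refined $\kappa$ to a geometric parameter. These results rest on bounds for the norm of a near-optimal $\lambda$. That norm can be exponential, as shown in \cite{SV19} for sets of integer vectors and by Franks and Reichenbach \cite{FR} for weighted sets of $0/1$ vectors.

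Two questions remain. The first is the true cost when counting is approximate. Most approximate counters are built from samplers and pay for the inverse square of their accuracy, which puts a factor $(m/(\eps\eta))^2$ on each call made in \cite{SV14}. Applying stochastic gradient descent directly to the samples gives the bound $O(m^3/(\eps^2\eta^2))$.

The second question is whether any assumption on $\eta$ or $\kappa$ is needed. One would like to say that exact counting implies entropy maximization in time $\poly(m,\ln(1/\eps))$, for all $\M$ and $\theta$. The known norm lower bounds do not exclude this. A vector of exponential norm still has a short binary description, and an algorithm might compute the optimal entropy, or sample from $p^\star$, without ever writing down the weights $e^{-\lambda_e}$.

\subsection{Our Contribution}
We answer the first question up to a squared logarithm, and we answer the second by proving that the assumption-free statement is false for oracle algorithms.

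\subsubsection{Informal Statement of Our Results}
A \emph{sampling oracle} receives $\lambda$ and returns a fresh sample from $p^\lambda$.

\begin{theorem}[Sampling Implies Optimization, see Theorems \ref{thm:main} and \ref{thm:samplelb} and Corollary \ref{cor:all}]\label{thm:inf1}
There is an algorithm that, for every $\M\subseteq\{0,1\}^m$ and every $\theta\in P(\M)$, finds an $\eps$-optimal vector with probability $0.99$ from
\[
O\Big(\frac m\eps\ln^2\big(m\ln\tfrac4\eps\big)+m\ln\min\big\{\tfrac1\eta,\ \kappa,\ m^{m/2}\big\}\Big)
\]
samples. For $2^{-m/4}\le\eps\le\eps_0$, where $\eps_0>0$ is a constant, every algorithm needs $\Omega(m/\eps)$ samples, even if $\eta=1/4$.
\end{theorem}

\noindent
Bounds on $\eta$ and $\kappa$ are optional inputs. The second term is absorbed by the first if $\eps\le1/m$, or if one of $1/\eta$ and $\kappa$ is polynomial in $m$. A sample can be produced from $O(m)$ calls to a counting oracle of accuracy $1/(4m)$. So, compared with the approximate-counting theorem of \cite{SV14}, the required accuracy no longer depends on $\eps$ or $\eta$, and the total running time is nearly linear in $1/\eps$.

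What still grows linearly with $\min\{1/\eta,\kappa\}$ is the bit length of the weights $e^{-\lambda_e}$. Our second result shows that this cost belongs to the problem.

\begin{theorem}[Interiority Cannot Be Removed, see Theorem \ref{thm:exactlb}]\label{thm:inf2}
Let $2^{-m/4}\le\eta\le10^{-4}$. Suppose that an algorithm with an exact counting oracle can, for all $\eta$-interior instances, estimate $H(p^\star)$ within $m/40$, or find an $(m/40)$-optimal vector, or sample from $p^\star$ within total variation distance $1/10$. Then the total bit length of its queries is $\Omega(1/\eta)$ in the worst case.
\end{theorem}

\noindent
The queries of \cite{SV14} have total length $\eta^{-1}\poly(m,\ln(1/(\eta\eps)))$, so the exponent of $1/\eta$ is optimal. At $\eta=2^{-m/4}$ the lower bound is exponential.

We leave two things open. We do not know whether the squared logarithm, or the second term when $\eps>1/m$, is needed in Theorem \ref{thm:inf1}. Also, Theorem \ref{thm:inf2} concerns algorithms that use the counter as a black box, as those of \cite{SV14,SV19} do. It does not apply to algorithms that inspect its code.

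\subsection{Technical Overview}
As in \cite{SV14}, we minimize the dual function $f(\lambda)=\ln\sum_{x\in\M}e^{\ip{\lambda}{\theta-x}}$ with cutting planes. The earlier analysis estimates $\nabla f$ so accurately that the error is harmless across the whole search region. We make no attempt to estimate the gradient. A sample $X$ from $p^\lambda$ satisfies
\begin{equation}\label{eq:mgf}
\E\,e^{\ip{\mu-\lambda}{\theta-X}}=e^{f(\mu)-f(\lambda)}\qquad\text{for every }\mu\in\RR^m .
\end{equation}
This identity is classical and underlies Monte Carlo maximum likelihood \cite{GT}. By Markov's inequality, if $\lambda$ is more than $\eps$ from optimal, then the cut defined by the mean of $N$ samples removes the optimum with probability at most $e^{-\eps N}$. The dimension and the distance to the optimum play no role.

Two difficulties remain. First, a general polytope may require about $m^2$ cuts, so we cannot spend $1/\eps$ samples on each. We stop sampling as soon as the cut is deep enough, and we query a random point near the center of the current region. While the region is much larger than the set of near-optimal points, such a point is far from optimal and its cut is cheap. Second, we never see values of $f$, so we cannot tell which query was the best. We combine the queries by linear programming duality. This adapts the accuracy certificates of Nemirovski, Onn and Rothblum \cite{NOR}; see \cite{GGD} for certificates with inexact oracles. The geometric part of the algorithm is due to Bertsimas and Vempala \cite{BV}.

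For Theorem \ref{thm:inf2}, we read two blocks of coordinates as binary numbers $y\le z$ and let a triangular $0/1$ matrix $C$, of order about $1/\eta$, say which pairs occur. We place $\theta$ near the face $y=z$, so that $p^\star$ depends strongly on the diagonal of $C$. A counting query reveals only two numbers of the form $u^\top Cv$. We fill $C$ with random bits above the diagonal and show that they hide a single diagonal entry. The reason is that the entropy of $\sum_{y\le i}\xi_yu_y$, for random bits $\xi_y$, increases with $i$ and is bounded by the query length. Hence, for most $i$, adding $u_i$ hardly changes the distribution of the preceding sum. Lower bounds for finding the trace from matrix--vector queries are known \cite{SWYZ,RWZ}. We need one for triangular $0/1$ matrices and queries of arbitrary length, and we prove it directly.

\subsection{Organization of the Rest of the Paper}
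Section \ref{sec:prelim} defines the oracles and states the results formally. Section \ref{sec:box} recalls the bounds on near-optimal dual vectors. Section \ref{sec:alg} gives the algorithm. The lower bounds for sampling and for exact counting are proved in Sections \ref{sec:samplelb} and \ref{sec:exactlb}. Appendix \ref{sec:omit} contains the standard arguments.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $m\ge2$ and $\M\subseteq\{0,1\}^m$ is nonempty. The Euclidean norm is $\|\cdot\|$ and its unit ball is $\Ball$. A distribution $p$ on $\M$ has entropy $H(p)$ and mean $\theta(p)$. Entropy and mutual information are measured in nats. We use Pinsker's inequality in the form $2\TV(p,q)^2\le\KL pq$.

\subsection{Polytopes, Oracles and Interiority}
For $0<\eta\le1$, a point $\theta\in P(\M)$ is in the \emph{$\eta$-interior} if $P(\M)$ contains all points of its affine hull within distance $\eta$ of $\theta$. The \emph{unary facet complexity} \cite{SV19} is the least positive integer $\kappa$ such that $P(\M)$ is cut out of its affine hull by inequalities $\ip ax\ge b$ with $a\in\ZZ^m$ and $\|a\|_\infty\le\kappa$. Let
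\[
Z^\lambda=\sum_{x\in\M}e^{-\ip\lambda x},\qquad p^\lambda_x=e^{-\ip\lambda x}/Z^\lambda .
\]

\paragraph{Sampling Oracles.} On input $\lambda$, such an oracle returns an independent sample from $p^\lambda$.

\paragraph{Approximate Counting Oracles.} On input $\lambda$ and an accuracy $\alpha$, such an oracle returns $Z^\lambda$ within a factor $1\pm\alpha$. It is \emph{efficient} if its running time is polynomial in $m$, $1/\alpha$, $\|\lambda\|_\infty$ and the length of $\lambda$. As in \cite{SV14}, we treat its answers as always correct, since the failure probability of a randomized oracle can be made negligible. The next lemma is the reduction of Jerrum, Valiant and Vazirani \cite{JVV}; a proof is in Appendix \ref{sec:jvv}.

\begin{lemma}\label{lem:jvv}
A sample from $p^\lambda$ can be drawn with an expected number $O(m)$ of calls to an approximate counting oracle. Each call has accuracy $1/(4m)$ and is made at a vector of $\ell_\infty$-norm $O(m\|\lambda\|_\infty+m)$.
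\end{lemma}

\paragraph{Exact Counting Oracles.} On input $\gamma\in\mathbb Q^m$, such an oracle returns $Z(\gamma)=\sum_{x\in\M}\prod_e\gamma_e^{x_e}$. Zero and negative weights are allowed. If $\gamma_e=a_e/b_e$ with integers $a_e$ and $b_e\ge1$, the \emph{length} of the query is
\[
\ell(\gamma)=\sum_{e}\lceil\log_2(|a_e|+b_e+1)\rceil ,
\]
which is at most the number of bits used to write it. The oracle of \cite{SV14} also returns, for each $e$, the part of the sum with $x_e=1$. Such a call is simulated by $m+1$ of our queries, none of them longer, by setting each $\gamma_e$ to zero in turn.

\subsection{The Maximum Entropy Convex Program}
For $\theta\in P(\M)$, let $p^\star$ maximize $H(p)$ subject to $\theta(p)=\theta$. The dual objective is the convex function
\[
f_\theta(\lambda)=\ip\lambda\theta+\ln Z^\lambda,\qquad\nabla f_\theta(\lambda)=\theta-\theta(p^\lambda).
\]
We have $p^\lambda_x=e^{\ip\lambda{\theta-x}-f_\theta(\lambda)}$. This gives \eqref{eq:mgf}, and also, for every distribution $p$ on $\M$,
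\begin{equation}\label{eq:gibbs}
f_\theta(\lambda)=H(p)+\ip{\lambda}{\theta-\theta(p)}+\KL p{p^\lambda}.
\end{equation}
Strong duality, $\inf_\lambda f_\theta(\lambda)=H(p^\star)$, holds for all $\theta\in P(\M)$, including boundary points \cite{SV19,BLNW}. By \eqref{eq:gibbs}, a vector $\lambda$ is $\eps$-optimal exactly when $f_\theta(\lambda)\le H(p^\star)+\eps$.

\subsection{Formal Statement of Our Results}
The basic algorithm minimizes the dual over a box.

\begin{theorem}\label{thm:main}
There is an algorithm that, given a sampling oracle for $\M$, a rational $\theta\in[0,1]^m$, $R\ge1$ and $\eps,\delta\in(0,1/2]$, returns $\lambda^\circ\in[-R,R]^m$ such that, with probability at least $1-\delta$,
\[
f_\theta(\lambda^\circ)\le\min_{\lambda\in[-R,R]^m}f_\theta(\lambda)+\eps .
\]
It draws
\[
O\Big(m\ln R+\frac m\eps\ln^2\Big(\frac m\delta\ln\frac{mR}\eps\Big)\Big)
\]
samples, all at points of $[-R,R]^m$. Its remaining running time is $1/\eps$ times a polynomial in $m$, $\ln(R/(\eps\delta))$ and the length of $\theta$.
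\end{theorem}

\noindent
Because $\ln R$ is not multiplied by $1/\eps$, we can afford a box large enough for every polytope.

\begin{corollary}\label{cor:all}
Let $\theta\in P(\M)$. Let $\varrho$ be the smallest of $m^{m/2}$, of $\kappa$ if a bound $\kappa$ on the unary facet complexity is given, and of $1/\eta$ if $\theta$ is promised to be in the $\eta$-interior. An $\eps$-optimal vector can be found with probability at least $1-\delta$ from
\[
O\Big(m\ln\varrho+\frac m\eps\ln^2\Big(\frac m\delta\ln\frac4\eps\Big)\Big)
\]
samples, drawn at vectors of $\ell_\infty$-norm at most $m\varrho(m+\ln(4/\eps))$. Each sample may be replaced by an expected number $O(m)$ of calls to a counting oracle of accuracy $1/(4m)$.
\end{corollary}

\begin{remark}
The spanning tree, perfect matching and cycle cover polytopes considered in \cite{SV14} all have $\kappa=1$. For these, at every $\theta$, the first term vanishes and the weights have polynomial length. By coupling, the samples may come from a Markov chain whose total variation error is $\delta$ divided by the number of samples; this adds $\delta$ to the failure probability.
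\end{remark}

\noindent
One may ask only for large entropy and nearly correct marginals, as in \cite[Theorem 1.1]{SV14}. Then a small box works for all $\M$ and $\theta$. The principle that restricting the dual relaxes the marginal constraints is well known \cite{DPS}; the new part of the next statement is the number of samples.

\begin{corollary}\label{cor:weak}
For every $\theta\in P(\M)$ one can find, with probability at least $1-\delta$, a vector $\lambda^\circ$ with
\[
\|\theta(p^{\lambda^\circ})-\theta\|_\infty\le\eps\qquad\text{and}\qquad H(p^{\lambda^\circ})\ge H(p^\star)-\eps\big(m+\ln\tfrac1\eps\big),
\]
from $O\big(\frac m{\eps^2}\ln^2(\frac m\delta\ln\frac4\eps)\big)$ samples at vectors of $\ell_\infty$-norm at most $2m/\eps$. With an efficient approximate counting oracle, the expected running time is polynomial in $m$, $1/\eps$, $\ln(1/\delta)$ and the length of $\theta$.
\end{corollary}

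\noindent
The two lower bounds apply to adaptive randomized algorithms with unlimited computation.

\begin{theorem}\label{thm:samplelb}
There are constants $c,\eps_0>0$ such that the following holds for all large $m$ and $2^{-m/4}\le\eps\le\eps_0$. Let $\theta=(1/2,\ldots,1/2)$. Suppose that an algorithm with a sampling oracle returns an $\eps$-optimal vector with probability at least $1/2$ whenever $P(\M)$ is full dimensional and has $\theta$ in its $1/4$-interior. Then it draws at least $cm/\eps$ samples in the worst case.
\end{theorem}

\begin{theorem}\label{thm:exactlb}
For all large $m$ and rational $\eta$ with $2^{-m/4}\le\eta\le10^{-4}$, there is a rational $\theta$ with the following property. Suppose that an algorithm with an exact counting oracle performs a fixed one of the tasks below whenever $P(\M)$ is full dimensional and has $\theta$ in its $\eta$-interior.
\begin{enumerate}
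\item[(a)] With probability at least $2/3$, output a number within $m/40$ of $H(p^\star)$.
\item[(b)] With probability at least $2/3$, output an $(m/40)$-optimal vector.
\item[(c)] Output a random point whose law is within total variation distance $1/10$ of $p^\star$.
\item[(d)] Output a random element of $\M$ whose law $p$ satisfies $\|\theta(p)-\theta\|_\infty\le\eta$ and $H(p)\ge H(p^\star)-m/40$.
\end{enumerate}
Then the total length of its queries is at least $10^{-6}/\eta$ in the worst case.
\end{theorem}

\noindent
Task (d) shows that the running time in Corollary \ref{cor:weak} cannot be made polynomial in $m$ and $\ln(1/\eps)$, even with exact counting.

\subsection{Cuts Near the Centroid}
We use the following known tool in place of the ellipsoid algorithm.

\begin{theorem}[\cite{KLS,BV}]\label{thm:round}
Given a full-dimensional polytope $K\subseteq\RR^m$ by rational inequalities, one can compute, with probability at least $1-\delta$ and in time polynomial in the input length and $\ln(1/\delta)$, an ellipsoid $E=c+A\Ball$ such that
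\begin{enumerate}
\item[(E1)] every closed half-space that meets $E$ contains at least $1/5$ of the volume of $K$ (in particular, $E\subseteq K$), and
\item[(E2)] $K\subseteq c+40mA\Ball$.
\end{enumerate}
\end{theorem}

\noindent
To obtain these constants, use coordinates in which the uniform distribution on $K$ has mean zero and identity covariance. Then $K\subseteq(m+1)\Ball$ \cite{KLS}, and a half-space containing a point of norm $r$ contains at least a $1/e-r$ fraction of $K$ \cite{BV}. The rounding algorithm of \cite{KLS} approximates the mean and covariance to any fixed accuracy in these coordinates. It therefore yields $\|c\|\le1/20$ and $\frac1{20}\Ball\subseteq A\Ball\subseteq\frac1{10}\Ball$, which imply (E1) and (E2).

\section{Bounding Box}\label{sec:box}
The first part of the next lemma is \cite[Theorem 2.7]{SV14}. The second is due to Straszak and Vishnoi \cite{SV19}; we include their argument to fix the constants.

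\begin{lemma}\label{lem:box}
Let $\theta\in P(\M)$ and $0<\eps\le1$.
\begin{enumerate}
\item If $\theta$ is in the $\eta$-interior, then $f_\theta$ has a minimizer of norm at most $m/\eta$.
\item There is an $\eps$-optimal $\lambda$ with $\|\lambda\|_\infty\le m\kappa(m+\ln(2/\eps))$. Moreover, $\kappa\le m^{m/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of the second part]
Take an $(\eps/2)$-optimal $\lambda$, and let $x^\circ\in\M$ minimize $\ip\lambda x$. Adding to $\lambda$ a vector normal to the affine hull of $\M$ does not change $f_\theta$. So, by linear programming duality and Carath\'eodory's theorem, we may assume $\lambda=\sum_i\beta_ia_i$ with at most $m$ terms, where $\beta_i\ge0$ and the $a_i$ come from defining inequalities that are tight at $x^\circ$. The slacks $s_i(x)=\ip{a_i}{x-x^\circ}$ are nonnegative integers on $\M$, and
\[
f_\theta(\lambda)=\sum_i\beta_is_i(\theta)+\ln\sum_{x\in\M}e^{-\sum_i\beta_is_i(x)}.
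\]
Replace each $\beta_i$ by $\min\{\beta_i,D\}$, where $D=m+\ln(2/\eps)$. The first term does not increase. The sum under the logarithm is at least $1$, and it increases by at most $2^me^{-D}\le\eps/2$. The new vector is thus $\eps$-optimal, with $\ell_\infty$-norm at most $m\kappa D$.

To bound $\kappa$, project onto $\dim P(\M)$ coordinates that parametrize the affine hull. The image is a full-dimensional $0/1$ polytope. By Cramer's rule, each of its facets has a normal whose entries are minors of a $\{0,\pm1\}$ matrix. Hadamard's inequality bounds them by $m^{m/2}$.
\end{proof}

\section{Optimization via Sampling}\label{sec:alg}
We prove Theorem \ref{thm:main} with error $4\eps$, which suffices after rescaling $\eps$. Write $f=f_\theta$. The only property of the samples that we need is the following.

\begin{lemma}\label{lem:ville}
Fix $\lambda,\mu\in\RR^m$ and $L>0$. Let $X_1,X_2,\ldots$ be independent samples from $p^\lambda$, and let $S_n=\sum_{i\le n}(\theta-X_i)$. With probability at least $1-e^{-L}$,
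\[
\ip{\mu-\lambda}{S_n}\le n\big(f(\mu)-f(\lambda)\big)+L\qquad\text{for all }n\ge0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mgf}, $\exp\big(\ip{\mu-\lambda}{S_n}-n(f(\mu)-f(\lambda))\big)$ is a nonnegative martingale that starts at $1$. By the maximal inequality, it ever exceeds $e^L$ with probability at most $e^{-L}$.
\end{proof}

\subsection{The Cutting Plane Algorithm}
The algorithm keeps two polytopes $Q_t\subseteq K_t$. The larger one determines the next query, and the smaller one determines when to stop.

\begin{enumerate}
\item {\bf Input.} A sampling oracle for $\M$, and $\theta,R,\eps,\delta$.
\item {\bf Initialization.} Let $K_1=Q_1=[-R,R]^m$ and
\[
T=\lceil5m\ln(8mR/\eps)\rceil,\qquad L=\lceil\ln(8T/\delta)\rceil,\qquad N=\lceil L/\eps\rceil .
\]
\item {\bf Repeat} for rounds $t=1,\ldots,T$:
\begin{enumerate}
\item Compute $E_t=c_t+A_t\Ball$ for $K_t$ by Theorem \ref{thm:round}, with failure probability $e^{-L}$. Choose $\lambda_t$ uniformly from $c_t+\frac12A_t\Ball$.
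\item Draw samples $X_1,X_2,\ldots$ from $p^{\lambda_t}$, and let $S_{t,n}=\sum_{i\le n}(\theta-X_i)$. Stop at the first $n=n_t$ for which $\|A_t^\top S_{t,n}\|\ge6L$ or $n=N$. Define the affine function $g_t(\mu)=\ip{\mu-\lambda_t}{S_{t,n_t}}$.
\item {\bf If} $n_t<N$, call the round \emph{short} and set
\[
K_{t+1}=K_t\cap\{g_t\le3L\},\qquad Q_{t+1}=Q_t\cap\{g_t\le3L\}.
\]
{\bf Else} call the round \emph{full} and set
\[
K_{t+1}=K_t\cap\{g_t\le0\},\qquad Q_{t+1}=Q_t\cap\{g_t\le-3L\}.
\]
\item {\bf If} $Q_{t+1}=\emptyset$, go to Step 4.
\end{enumerate}
\item {\bf Output.} Let $F$ be the set of full rounds, and let $D$ be the set of $\mu\in K_1$ with $g_t(\mu)\le3L$ for all short rounds $t$. By linear programming, find a probability vector $(\xi_t)_{t\in F}$ such that
\begin{equation}\label{eq:cert}
\sum_{t\in F}\xi_tg_t(\mu)\ge-3L\qquad\text{for all }\mu\in D .
\end{equation}
{\bf Return} $\lambda^\circ=\sum_{t\in F}\xi_t\lambda_t$.
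\end{enumerate}

\noindent
The algorithm gives up and returns $0$ if a step is impossible, if a query would leave $K_1$, or if the number of samples would exceed the bound in Lemma \ref{lem:count}. We analyze it in real arithmetic; Appendix \ref{sec:precision} treats rounding and running time. Note that $L\le N\eps\le2L$ and $L\ge\ln m$.

\subsection{Proof of Theorem \ref{thm:main}}
Fix a minimizer $\lambda^\star$ of $f$ on $K_1$, and define
\[
\Lambda=\{\mu\in K_1:f(\mu)\le f(\lambda^\star)+\eps\},\qquad
\Delta_t=f(\lambda_t)-f(\lambda^\star),\qquad
s_t=\frac1{80me^L}\Big(\frac{\vol K_t}{\vol\Lambda}\Big)^{1/m}.
\]
By convexity, for every $s\ge1$,
\begin{equation}\label{eq:level}
\{\mu\in K_1:f(\mu)\le f(\lambda^\star)+s\eps\}\subseteq\lambda^\star+s(\Lambda-\lambda^\star).
\end{equation}
Since $\|\nabla f\|_\infty\le1$, the left side is all of $K_1$ for $s=2mR/\eps$. Hence
\begin{equation}\label{eq:volL}
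\vol\Lambda\ge\big(\eps/(2mR)\big)^m\vol K_1 .
\end{equation}
Call a point $\mu$ \emph{faithful} if, for every executed round $t$ and every $n\le n_t$,
\begin{equation}\label{eq:faithful}
\ip{\mu-\lambda_t}{S_{t,n}}\le n\big(f(\mu)-f(\lambda_t)\big)+L .
\end{equation}

\begin{lemma}\label{lem:good}
With probability at least $1-\delta$, all of the following hold.
\begin{enumerate}
\item Every $E_t$ satisfies (E1) and (E2).
\item The point $\lambda^\star$ is faithful.
\item The set $G$ of faithful points of $\Lambda$ has volume at least $\frac12\vol\Lambda$.
\item In every round with $s_t\ge1$, we have $\Delta_t\ge s_t\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Te^{-L}\le\delta/8$, so the first claim fails with probability at most $\delta/8$. Apply Lemma \ref{lem:ville} in each round, conditionally on the past. It shows that any fixed point is unfaithful with probability at most $\delta/8$. This handles the second claim. It also gives $\E\vol(\Lambda\setminus G)\le\frac\delta8\vol\Lambda$, so the third claim fails with probability at most $\delta/4$.

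Consider a round in which (E2) holds and $s_t\ge1$. The point $\lambda_t$ is uniform in a set of volume at least $(80m)^{-m}\vol K_t$. By \eqref{eq:level}, the points $\mu\in K_1$ with $f(\mu)\le f(\lambda^\star)+s_t\eps$ have volume at most
\[
s_t^m\vol\Lambda=e^{-mL}(80m)^{-m}\vol K_t .
\]
So the probability that the first claim holds and the fourth fails is at most $Te^{-mL}\le\delta/8$.
\end{proof}

\noindent
Assume from now on that these four claims hold. In particular, $\lambda_t\in K_1$ and $\Delta_t\ge0$. We first control the volumes of the regions.

\begin{lemma}\label{lem:vol}
If $Q_{t+1}\ne\emptyset$, then $\vol K_{t+1}\le\frac45\vol K_t$. If $Q_t\ne\emptyset$, then $\vol K_t\ge2^{-m-1}\vol\Lambda$. In every executed round, $\lambda^\star-\lambda_t\in121mA_t\Ball$.
\end{lemma}

\begin{proof}
Let $S=S_{t,n_t}$. In a short round, the point $\lambda_t+A_tA_t^\top S/(2\|A_t^\top S\|)$ lies in $E_t$, and $g_t$ takes the value $\|A_t^\top S\|/2\ge3L$ there. In a full round with $Q_{t+1}\ne\emptyset$ we have $S\neq0$, and $g_t$ vanishes at $\lambda_t\in E_t$. In both cases the closure of the discarded half-space meets $E_t$, so (E1) gives the first claim.

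For $\mu\in G$ and every round $j$, inequality \eqref{eq:faithful} gives $g_j(\mu)\le N\eps+L\le3L$. Take any $\nu\in Q_t$. The midpoint $(\mu+\nu)/2$ then satisfies $g_j\le3L$ for each short round $j<t$, and $g_j\le0$ for each full round $j<t$. Thus $(G+\nu)/2\subseteq K_t$, which proves the second claim.

Since $\lambda^\star\in G$, both $\nu$ and $\nu'=(\lambda^\star+\nu)/2$ lie in $K_t$. By (E2), $\lambda^\star=2\nu'-\nu$ lies in $c_t+120mA_t\Ball$. The third claim follows.
\end{proof}

\begin{lemma}\label{lem:correct}
The algorithm reaches Step 4 and returns $\lambda^\circ$ with $f(\lambda^\circ)\le f(\lambda^\star)+4\eps$.
\end{lemma}

\begin{proof}
If $Q_{T+1}$ were nonempty, Lemma \ref{lem:vol} and \eqref{eq:volL} would give $(4/5)^T\ge(\eps/(8mR))^m$. This contradicts the choice of $T$, so some $Q_{t+1}$ is empty.

Faithfulness of $\lambda^\star$ gives $g_t(\lambda^\star)\le L-n_t\Delta_t\le L$ in every round. Hence $\lambda^\star\in D$. As the last $Q_{t+1}$ is empty, $F$ is nonempty and $\max_{t\in F}g_t(\mu)>-3L$ for all $\mu\in D$. By the minimax theorem, a vector $\xi$ satisfying \eqref{eq:cert} exists. Evaluating \eqref{eq:cert} at $\lambda^\star$ yields
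\[
-3L\le\sum_{t\in F}\xi_t(L-N\Delta_t).
\]
Therefore $f(\lambda^\circ)-f(\lambda^\star)\le\sum_{t\in F}\xi_t\Delta_t\le4L/N\le4\eps$.
\end{proof}

\begin{lemma}\label{lem:count}
The number of samples is $O(T+mL^2/\eps)$.
\end{lemma}

\begin{proof}
By the stopping rule, $\|A_t^\top S_{t,n_t-1}\|<6L$. Use \eqref{eq:faithful} for $\lambda^\star$ at time $n_t-1$, and then Lemma \ref{lem:vol}:
\[
(n_t-1)\Delta_t\le L+\ip{\lambda_t-\lambda^\star}{S_{t,n_t-1}}\le L+121m\cdot6L\le727mL .
\]
Hence $n_t\le1+727mL/(s_t\eps)$ whenever $s_t\ge1$. By Lemma \ref{lem:vol}, consecutive executed rounds satisfy
\[
s_{t+1}\le(4/5)^{1/m}s_t\le\big(1-\tfrac1{5m}\big)s_t .
\]
So the sum of $m/s_t$ over the rounds with $s_t\ge m$ is at most $5m$, and these rounds use $O(T+mL/\eps)$ samples in total.

Lemma \ref{lem:vol} also gives $s_t\ge1/(320me^L)$ in every executed round. The number of rounds with $s_t<m$ is therefore at most $1+5m\ln(320m^2e^L)=O(mL)$. Each of them uses at most $N\le2L/\eps$ samples.
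\end{proof}

\noindent
Finally, $T=O(m\ln R+mL/\eps)$ and $L=O\big(\ln(\frac m\delta\ln\frac{mR}\eps)\big)$. Together with Appendix \ref{sec:precision}, this proves Theorem \ref{thm:main}.

\subsection{Proofs of Corollaries \ref{cor:all} and \ref{cor:weak}}
For Corollary \ref{cor:all}, let $R=m\varrho(m+\ln(4/\eps))$. By Lemma \ref{lem:box}, the box contains an $(\eps/2)$-optimal vector. Apply Theorem \ref{thm:main} with error $\eps/2$. We have $\ln R=\ln\varrho+O(\ln(m\ln(4/\eps)))$ and $\ln\varrho\le m\ln m$, which gives the stated number of samples. The claim about counting oracles is Lemma \ref{lem:jvv}.

For Corollary \ref{cor:weak}, apply Theorem \ref{thm:main} with $R=2m/\eps$ and error $\eps^2/2$. Let $\lambda^\star$ minimize $f$ on the box, and put $q=p^{\lambda^\star}$ and $w=\nabla f(\lambda^\star)=\theta-\theta(q)$. Optimality means that $\ip w{\lambda-\lambda^\star}\ge0$ throughout the box, so $\ip w{\lambda^\star}=-R\|w\|_1$. By convexity and $f\ge0$,
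\[
m\ge f(0)\ge f(\lambda^\star)+R\|w\|_1\ge R\|w\|_1 .
\]
Thus $\|w\|_1\le\eps/2$. Applying \eqref{eq:gibbs} to $q$, first at $\lambda^\star$ and then at $\lambda^\circ$, we get
\[
H(q)=f(\lambda^\star)+R\|w\|_1\ge H(p^\star),\qquad
\KL q{p^{\lambda^\circ}}=f(\lambda^\circ)-f(\lambda^\star)-\ip w{\lambda^\circ-\lambda^\star}\le\eps^2/2 .
\]
So $\TV(q,p^{\lambda^\circ})\le\eps/2$, and the bound on the marginals follows. By Fano's inequality for an optimal coupling, the entropies of $q$ and $p^{\lambda^\circ}$ differ by at most $\frac\eps2(m\ln2+\ln\frac{2e}\eps)\le\eps(m+\ln\frac1\eps)$. Lemma \ref{lem:jvv} gives the running time.

\section{A Lower Bound for Sampling}\label{sec:samplelb}
In this section we prove Theorem \ref{thm:samplelb}. We hide a sign vector in small variations of the density of a random set, and then use a standard information argument.

\subsection{The Instances}
Let $n$ be the largest odd integer that is at most $m/2$, and let $k=m-n$. Let $b\in[10\sqrt\eps,20\sqrt\eps)$ be a power of two. We take $\eps_0$ small, so that $b$ is below any absolute constant required later. Write the points of the cube as $(x,r)\in\{0,1\}^n\times\{0,1\}^k$, and put $\sigma=\one-2x\in\{\pm1\}^n$. For each $x$, the points $(x,r)$ form $2^{k-1}$ \emph{pairs} $\{(x,r),(x,\one-r)\}$.

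Choose $v\in\{\pm1\}^n$ uniformly. Then, independently for each $x$, put into $\M$ a uniformly random collection of exactly
\[
\tfrac{15}{16}\big(1+b\sgn\ip v\sigma\big)2^{k-1}
\]
of its pairs. For large $m$ this is an integer, because $b\ge2^{-m/8}$.

The set $\M$ misses exactly $1/16$ of the cube. Let $w$ be a unit vector and let $Y=\ip w{X-\theta}$ for a uniform $X\in\{0,1\}^m$. Then $Y$ is symmetric, $\E Y^2=1/4$ and $\E Y^4\le3/16$. The Paley--Zygmund inequality gives $\Pr[Y\ge1/4]\ge3/32>1/16$. So some point of $\M$ has $Y\ge1/4$. As $w$ was arbitrary, $P(\M)$ contains the ball of radius $1/4$ around $\theta$.

\begin{lemma}\label{lem:corr}
If $\lambda=(2u,\lambda')\in\RR^n\times\RR^k$ is $\eps$-optimal, then
\begin{equation}\label{eq:corr}
-\ip uv>\tfrac{\sqrt3}2\,\|u\|\sqrt n .
\end{equation}
\end{lemma}

\begin{proof}
For uniform $\sigma$, define the convex function $\Phi(u)=\E\big[(1+b\sgn\ip v\sigma)e^{\ip u\sigma}\big]$. Summing over each pair and using $\cosh\ge1$, we find
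\[
f_\theta(2u,\lambda')\ge f_\theta(2u,0)=\ln\big(\tfrac{15}{16}2^m\Phi(u)\big).
\]
Let $a=\E|\ip v\sigma|/\sqrt n\in[1/2,1]$ and $u_0=-abv/\sqrt n$. Expand the exponential to second order. Since $\ip u\sigma$ is subgaussian with variance proxy $\|u\|^2$, we obtain, for $\|u\|\le1$,
\[
\Phi(u)=1+\frac{ab\ip uv}{\sqrt n}+\frac{\|u\|^2}2+O(\|u\|^3)=1-\frac{a^2b^2}2+\frac{\|u-u_0\|^2}2+O(\|u\|^3),
\]
with an absolute implied constant. For small $b$, this shows that $\Phi(u_0)\le1$ and that $\Phi(u)\ge\Phi(u_0)+b^2/40$ on the sphere $\|u-u_0\|=ab/2$. By convexity, the latter bound also holds outside the sphere.

If $\lambda$ is $\eps$-optimal, then $\Phi(u)\le e^\eps\Phi(u_0)\le\Phi(u_0)+b^2/50$. Hence $\|u-u_0\|<\|u_0\|/2$, and the angle between $u$ and $-v$ is less than $\pi/6$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:samplelb}}
Suppose the algorithm draws at most $s$ samples, where we may assume $1\le s\le m/\eps$. We simulate it with membership queries to pairs. To sample from $p^\lambda$, draw points from the product distribution on the whole cube with the same $\lambda$ until one lies in $\M$. Query a pair only the first time it is met, and abort if more than $q=10s$ queries are needed.

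For large $m$ we have $q\le b2^{k-2}$, because $\eps\ge2^{-m/4}$ and $k\ge m/2$. Condition on $v$ and on the past. Removing at most $q$ pairs changes the density of the pairs above any $x$ by at most $q/(2^{k-1}-q)\le b$. So the next query is answered positively with probability within $2b$ of $15/16$, and in particular at least $9/10$.

Each simulated sample involves at most one positive answer. An abort therefore requires at least $9s$ negative answers among the first $10s$. Their expected number is at most $s$, so this has probability at most $1/9$. By Lemma \ref{lem:corr}, the simulation outputs a vector satisfying \eqref{eq:corr} with probability at least $1/2-1/9>1/3$.

Now answer the queries instead by independent coins of bias $15/16$. The output is then independent of $v$. By Hoeffding's inequality, it satisfies \eqref{eq:corr} with probability at most $e^{-3n/8}$. Compare the joint laws of $v$, the internal randomness and the answers in the two experiments. By the chain rule, the divergence of the first from the second is at most
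\[
q\cdot\frac{(2b)^2}{\frac{15}{16}\cdot\frac1{16}}=O(s\eps).
\]
By data processing, applied to the event \eqref{eq:corr}, it is at least $\frac13\cdot\frac{3n}8-\ln2$. Hence $s=\Omega(m/\eps)$, which proves the theorem.

\section{A Lower Bound for Exact Counting}\label{sec:exactlb}
In this section we prove Theorem \ref{thm:exactlb}. We first show that a matrix problem is hard, and then encode it in a polytope.

\subsection{Hiding a Diagonal Entry}
Let $C$ be an unknown $d\times d$ matrix with entries in $\{0,1\}$. A \emph{matrix query of cost $\ell$}, where $\ell$ is a positive integer, consists of $u,v\in\ZZ^d$ with $\|u\|_1,\|v\|_1<2^\ell$. Its answer is $u^\top Cv$. In the \emph{null} distribution, the entries strictly above the diagonal are independent fair bits and all other entries are zero. In the \emph{planted} distribution, we also set $C_{ii}=1$ for one uniformly random $i\in[d]$.

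\begin{lemma}\label{lem:matrix}
If the matrix queries of an adaptive randomized algorithm have total cost at most $B$, then its acceptance probabilities under the two distributions differ by at most $3\sqrt{B/d}$.
\end{lemma}

\begin{proof}
By averaging over its coins, we may assume that the algorithm is deterministic. Its transcript $\tau$ is the sequence of answers, and this determines the queries. Let $P_0$ be the law of $\tau$ in the null case, and let $P_i$ be its law when entry $i$ is planted. Expectations over $\tau$ refer to $P_0$.

\smallskip\noindent
\emph{The transcript says little about a typical column.} An answer to a query of cost $\ell$ can be written with $2\ell+1\le3\ell$ bits, so $H(\tau)\le3B\ln2$. In the null case the columns $C_i$ are independent, and hence $\sum_iI(C_i;\tau)\le H(\tau)$. Let $\alpha_i(\tau)$ be the total variation distance between the null law of $C_i$ and its conditional law given $\tau$. By Pinsker's and Jensen's inequalities,
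\begin{equation}\label{eq:alpha}
\frac1d\sum_i\E\,\alpha_i(\tau)\le\sqrt{\frac{3B\ln2}{2d}} .
\end{equation}

\smallskip\noindent
\emph{A typical column masks its diagonal entry.} Fix $\tau$ with $P_0(\tau)>0$. Let its queries be $(u^j,v^j)$, of cost $\ell_j$, for $j=1,\ldots,q$. Put $U_y=(u^1_y,\ldots,u^q_y)\in\ZZ^q$. For fresh independent fair bits $\xi_y$, let $W_i=\sum_{y\le i}\xi_yU_y$. Let $\mu_i$ and $\mu_i'$ be the laws of $W_{i-1}$ and $W_{i-1}+U_i$, and put $\beta_i(\tau)=\TV(\mu_i,\mu_i')$. The law of $W_i$ is $\bar\mu_i=(\mu_i+\mu_i')/2$, so
\[
H(W_i)-H(W_{i-1})=I(\xi_i;W_i)=\tfrac12\KL{\mu_i}{\bar\mu_i}+\tfrac12\KL{\mu_i'}{\bar\mu_i}\ge\tfrac12\beta_i(\tau)^2 .
\]
Coordinate $j$ of $W_d$ takes at most $\|u^j\|_1+1\le2^{\ell_j}$ values, so $H(W_d)\le B\ln2$. Summing over $i$ and applying Cauchy--Schwarz gives
\begin{equation}\label{eq:beta}
\frac1d\sum_i\beta_i(\tau)\le\sqrt{\frac{2B\ln2}d} .
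\end{equation}

\smallskip\noindent
\emph{Adaptivity.} Keep $\tau$ fixed, and fix $i$. A matrix produces $\tau$ if and only if it gives the recorded answers to the $q$ queries of $\tau$. This condition depends on column $i$ only through the vector $w=\sum_yC_{yi}U_y$. Let $g(w)$ be the probability, over the other columns, that the condition holds for a given $w$. Then
\[
P_0(\tau)=\sum_w\mu_i(w)g(w),\qquad P_i(\tau)=\sum_w\mu_i'(w)g(w).
\]
The null conditional law of $w$ given $\tau$ is $\nu=\mu_ig/P_0(\tau)$. Since $w$ is a function of $C_i$, we have $\TV(\nu,\mu_i)\le\alpha_i(\tau)$. On the support of $\mu_i$, define $\phi=\min\{1,\mu_i'/\mu_i\}$. This function takes values in $[0,1]$ and has mean $1-\beta_i(\tau)$ under $\mu_i$. Therefore
\[
P_i(\tau)\ge\sum_w\mu_i(w)\phi(w)g(w)=P_0(\tau)\,\E_\nu\phi\ge P_0(\tau)\big(1-\beta_i(\tau)-\alpha_i(\tau)\big).
\]
Summing the positive part of $P_0(\tau)-P_i(\tau)$ over $\tau$ gives $\TV(P_0,P_i)\le\E[\alpha_i(\tau)+\beta_i(\tau)]$. By \eqref{eq:alpha} and \eqref{eq:beta}, the average of this over $i$ is at most $3\sqrt{B/d}$.
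\end{proof}

\subsection{The Polytope of a Triangular Matrix}
Choose the integer $n$ with $1/200<2^{n+2}\eta\le1/100$, and put
\[
d=2^{n-1}-1,\qquad k=m-2n-1,\qquad h=k\ln2 .
\]
The assumptions on $\eta$ give $n\ge4$, $d\ge1/(3200\eta)$ and $k\ge m/2$. In particular, $m/40\le0.08h$.

Write the points of the cube as $(y,z,s,t)\in\{0,1\}^n\times\{0,1\}^n\times\{0,1\}\times\{0,1\}^k$. We also read $y$ and $z$ as binary numbers, and write $\bar y=2^n-1-y$ for the bitwise complement. For a matrix $C$ from either distribution, let $\M_C$ consist of
\begin{enumerate}
\item the four \emph{anchors} $(\zero,\zero,s,\zero)$ and $(\one,\one,s,\one)$, where $s\in\{0,1\}$;
\item the subcube $\mathcal Q$ in which the leading bit of $y$ is $0$ and the leading bit of $z$ is $1$;
\item the points $(y,z,1,t)$ and $(\bar z,\bar y,1,t)$, for all $t$ and all $y,z\in[d]$ with $C_{yz}=1$.
\end{enumerate}
No point is listed twice, and every point satisfies $y\le z$. In the null case only the anchors have $y=z$. In the planted case there are also $2^{k+1}$ \emph{planted points}, $(i,i,1,t)$ and $(\bar\imath,\bar\imath,1,t)$.

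Let $\theta$ equal $1/2-2\eta$ on the leading bit of $y$, $1/2+2\eta$ on the leading bit of $z$, and $1/2$ on all other coordinates.

\begin{lemma}\label{lem:interior}
The polytope $P(\M_C)$ is full dimensional and has $\theta$ in its $\eta$-interior.
\end{lemma}

\begin{proof}
Let $\|\theta'-\theta\|_\infty\le\eta$. Then $\theta'\in[0,1]^m$, its smallest value is attained at the leading bit of $y$, and its largest at the leading bit of $z$. Round $\theta'$ by comparing all coordinates with one uniform threshold in $[0,1]$. The result has mean $\theta'$, and it is $\zero$, $\one$ or a point of $\mathcal Q$. Hence $\theta'\in P(\M_C)$.
\end{proof}

\begin{lemma}\label{lem:simulate}
An exact counting query to $\M_C$ of length $\ell$ can be answered with two matrix queries of cost $\ell$.
\end{lemma}

\begin{proof}
Let $\gamma_e=a_e/b_e$. Put $u_y=\prod_ea_e^{y_e}b_e^{1-y_e}$, with the product over the first block of $n$ coordinates, and define $v_z$ in the same way for the second block. Then $\sum_y|u_y|$ and $\sum_z|v_z|$ are at most $\prod_{e\in[m]}(|a_e|+b_e)<2^\ell$. The contribution of the anchors and of $\mathcal Q$ to $Z(\gamma)$ does not depend on $C$. The other points contribute a known multiple of
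\[
\sum_{y,z\in[d]}C_{yz}u_yv_z+\sum_{y,z\in[d]}C_{yz}v_{\bar y}u_{\bar z}.
\]
Each of these sums is one matrix query.
\end{proof}

\begin{lemma}\label{lem:entropy}
Let $p$ be a distribution on $\M_C$ with $\|\theta(p)-\theta\|_\infty\le\eta$, and let $\omega$ be its mass on the planted points. For large $m$, we have $H(p)\le(\omega+0.03)h$.
\end{lemma}

\begin{proof}
The function $z-y$ is linear in the coordinates. Its value at $\theta$ is $2^{n+1}\eta$, and its coefficients have absolute sum less than $2^{n+1}$. So its mean under $p$ is at most $2^{n+2}\eta\le1/100$. It is a nonnegative integer on $\M_C$, and thus the points with $y<z$ have mass at most $1/100$. Partitioning $\M_C$ into the anchors, the planted points and the rest, we obtain
\[
H(p)\le\ln3+\ln4+\omega(k+1)\ln2+\frac{m\ln2}{100}\le\ln24+(\omega+0.02)h .
\]
For large $m$, $\ln 24\le0.01h$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exactlb}}
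By Lemma \ref{lem:interior}, the algorithm must work on every $\M_C$. We show that each task distinguishes the two distributions of $C$.

Let $\rho=1/2-2\eta$, and let $e_s$ be the unit vector of the coordinate $s$. Let $p_0$ spread mass $4\eta$ uniformly over $\mathcal Q$ and the rest uniformly over the two anchors with $s=0$. In the planted case, let $p_1$ spread mass $4\eta$ uniformly over $\mathcal Q$ and the rest uniformly over the planted points. Then
\begin{equation}\label{eq:p01}
\theta(p_0)=\theta-\rho e_s,\qquad\theta(p_1)=\theta+\rho e_s,\qquad H(p_1)\ge0.99h .
\end{equation}
In the null case, Lemma \ref{lem:entropy} gives $H(p^\star)\le0.03h$. In the planted case, $(p_0+p_1)/2$ has mean $\theta$, so $H(p^\star)\ge0.49h$. The planted points have $s=1$, so $p^\star$ gives them mass at most $1/2$, and Lemma \ref{lem:entropy} yields $H(p^\star)\le0.53h$.

\begin{enumerate}
\item[(a)] A correct estimate is at most $0.11h$ in the null case and at least $0.41h$ in the planted case.
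\item[(b)] Let $\lambda$ be $(m/40)$-optimal. In the null case, \eqref{eq:gibbs} and \eqref{eq:p01} for $p_0$ give $\rho\lambda_s\le f_\theta(\lambda)\le0.11h$. In the planted case, the same relations for $p_1$ give $0.99h-\rho\lambda_s\le f_\theta(\lambda)\le0.61h$, so $\rho\lambda_s\ge0.38h$.
\item[(c)] Accept if the output satisfies $y=z\notin\{\zero,\one\}$. In the null case this has probability at most $0.1$. In the planted case, $p^\star$ gives the planted points mass at least $0.46$ by Lemma \ref{lem:entropy}, so the probability is at least $0.36$.
\item[(d)] Use the same test. It never accepts in the null case. In the planted case $H(p)\ge0.41h$, so it accepts with probability at least $0.38$ by Lemma \ref{lem:entropy}.
\end{enumerate}
Each task thus yields a test whose acceptance probabilities differ by at least $1/4$. Suppose that the counting queries have total length at most $B$. Lemmas \ref{lem:simulate} and \ref{lem:matrix} give $3\sqrt{2B/d}\ge1/4$. Hence $B\ge d/288\ge10^{-6}/\eta$, which proves the theorem.

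\appendix

\section{Omitted Proofs}\label{sec:omit}

\subsection{Proof of Lemma \ref{lem:jvv}}\label{sec:jvv}
For a prefix $w\in\{0,1\}^j$, let $Z_w$ be the sum of $e^{-\ip\lambda x}$ over the $x\in\M$ that extend $w$. Either $Z_w=0$ or $Z_w\ge e^{-\|\lambda\|_1}$. Let $D=2\|\lambda\|_1+4m$. Form $\mu$ from $\lambda$ by adding $D$ where $w$ is $0$ and subtracting $D$ where $w$ is $1$. If $w$ has $|w|$ ones, then
\[
Z_w\le e^{-D|w|}Z^\mu\le Z_w+2^me^{\|\lambda\|_1-D}\le Z_w+e^{-3m}e^{-\|\lambda\|_1}.
\]
So one call at $\mu$ with accuracy $1/(4m)$ detects whether $Z_w=0$, and yields an estimate $\widetilde Z_w$ within a factor $e^{\pm1/m}$ of $Z_w$.

Generate $x$ one bit at a time, extending the prefix $w$ with probabilities proportional to $\widetilde Z_{w0}$ and $\widetilde Z_{w1}$. The probability $q_x$ of the outcome is known, and it is within a factor $e^{\pm2}$ of $p^\lambda_x$. Accept $x$ with probability
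\[
\frac{e^{-3}\,e^{-\ip\lambda x}}{\widetilde Z_\emptyset\,q_x}\in[e^{-6},1],
\]
and otherwise start again. An accepted point has law $p^\lambda$, and the expected number of calls is $O(m)$.

\subsection{Precision and Running Time}\label{sec:precision}
Each cut of $K_t$ keeps a half-space containing $\lambda_t\in E_t$. By (E1), $\vol K_t\ge5^{-T}\vol K_1$ for all $t$. In particular $K_t$ is full dimensional, and since $T\ge m\ln m$, its width is at least $2^{-O(T)}$ in every direction. By (E2), $E_t$ contains a ball of radius $2^{-O(T)}$ around $c_t$.

We may therefore round $\lambda_t$ to $O(T)$ bits per coordinate, keeping it in $c_t+\frac12A_t\Ball$ and changing $f(\lambda_t)$ by at most $\eps/2$. The uniform distribution of $\lambda_t$ was used only in the last claim of Lemma \ref{lem:good}. That claim becomes $\Delta_t\ge s_t\eps/2$, which affects only the constant in Lemma \ref{lem:count}.

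All polytopes in the algorithm now have at most $2m+T$ inequalities, whose coefficients have length polynomial in $T$ and the length of $\theta$. Each of the at most $T$ applications of Theorem \ref{thm:round}, and each linear program, takes time polynomial in $T$, $L$ and the length of $\theta$. Each of the at most $TN$ samples is processed with $O(m^2)$ arithmetic operations on numbers of polynomial length. This gives the running time stated in Theorem \ref{thm:main}.

\end{document}
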